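# On How Far Partially Defined Quantum Dynamics Can Depart from Complete Positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been argued that the not completely positive (NCP) maps arising from initial system–reservoir correlations are linear extensions of completely positive (CP) maps that are only partially defined, and that little constrains such extensions. We show that there is a sharp constraint. If the domain of a linear, consistent assignment of initial conditions comes within trace distance $\delta$ of every state, then a single, everywhere defined CP assignment reproduces its predictions to within $C\delta$, under every joint evolution. The constant $C$ is independent of all dimensions. The order $\delta$ is optimal, although the correlations themselves may be of order $\sqrt\delta$. Small sacrifices of positivity and of consistency are therefore interchangeable. Sacrifices of linearity are different: their effect is amplified by the entropy of the state, with a coefficient that we determine exactly.

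## 1. Introduction

An open quantum system that begins uncorrelated with its surroundings evolves by a completely positive map. When there are initial correlations this need not be so. A theorem of Pechukas (1994) shows that anyone who wishes to assign a correlated joint state to each state of the system must give up linearity, consistency, or positivity. Which should go has been disputed ever since.

Cuffaro and Myrvold (2012) proposed a reconciliation. On their view an 'NCP map' is the linear extension of a CP map defined on only part of the state space. The extension is largely unconstrained, and the choice of which condition to relax depends on the preparation at hand. This leaves open how different a partially defined map can be from a globally defined one, and whether the three options really differ.

We will answer both questions. Our main result is that, for a linear and consistent assignment, *the distance of the dynamics from a globally defined CP evolution is at most an absolute constant times the greatest distance of a state from the assignment's domain*. The bound holds in every dimension, finite or infinite, and its order cannot be improved. No hypothesis about entangled witness systems is needed.

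Section 2 fixes our terms and Section 3 reviews what is known. Section 4 contains the main theorem and its proof. In Section 5 we draw the consequences for each of the three conditions and show that our bounds are optimal.

## 2. Correlated Initial Conditions

Let a system $S$ and a reservoir $R$ have Hilbert spaces $\mathcal H$ and $\mathcal K$. States are density operators, and a *channel* is a trace-preserving CP map. We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$ for the trace, Hilbert–Schmidt and operator norms. Distances between states are measured in trace norm.

An *assignment* $\Phi$ takes states of $S$ to Hermitian trace-class operators of $S+R$. Together with a joint unitary $U$ it determines the reduced dynamics

$$\Lambda_U\rho=\operatorname{tr}_R\big(U(\Phi\rho)U^\dagger\big).$$

The assignment is *linear* if it is the restriction of a bounded linear map, *consistent* if $\operatorname{tr}_R\Phi\rho=\rho$, and *positive* if $\Phi\rho\ge0$ for every state $\rho$. It is a *product* assignment if $\Phi\rho=\rho\otimes\sigma$ for a fixed state $\sigma$.

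The *compatibility domain* of a linear, consistent assignment is

$$D=\{\rho:\Phi\rho\ge0\}.$$

We call $D$ *$\delta$-dense* if every state lies within $\delta$ of a member of $D$.

Failures of positivity and of consistency can be measured together. Say that $\Phi$ has *defect at most $\varepsilon$* if for every state $\rho$ of $S$ there is a state $\omega$ of $S+R$ with

$$\|\Phi\rho-\omega\|_1\le\varepsilon,\qquad \|\operatorname{tr}_R\omega-\rho\|_1\le\varepsilon. \tag{1}$$

The defect is zero exactly when $\Phi$ is positive and consistent.

## 3. The Debate Concerning Partially Defined Maps

Pechukas's theorem, proved in general dimension by Jordan, Shaji and Sudarshan (2004), says that a linear assignment of defect zero is a product. Pechukas responded by restricting the domain, a course later defended by Shaji and Sudarshan (2005). Alicki (1995) preferred to keep complete positivity and to relax consistency or linearity.

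Much has since been learned about the exact case. Dominy, Shabani and Lidar (2016) distinguished three inequivalent senses in which a partial map can be CP. Dominy and Lidar (2016) showed that essentially any linear map preserving trace and Hermiticity is a reduced dynamics on some domain. Buscemi (2014) and Lu (2016) characterised the families of joint states that admit a CP assignment, and Sargolzahi (2020) showed that a positive assignment suffices. Fullwood and Ye (2026) construct linear assignments realising arbitrary joint states and describe their domains. The approach also has critics: Schmid, Ried and Spekkens (2019) object to it on causal grounds, and Benatti, Chruściński and Pascazio (2026) give examples in which compatibility with a witness becomes more restrictive as the dimension grows.

The closest approximate result is due to Buscemi, Das and Wilde (2016). Given a joint state of $S$, $R$ and a reference system, they approximate the reduced dynamics by a channel, with a trace-norm error of the order of the square root of a conditional mutual information. Information–disturbance theorems (Kretschmann, Schlingemann and Werner 2008; Hayden and Winter 2012) give dimension-free bounds on what the reservoir can learn, but they assume complete positivity from the outset.

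We know of no earlier dimension-free bound, linear in the defect, on the distance to complete positivity. The two obvious routes do not give one. Approximating $\Phi$ by a product loses a square root, and introducing a witness can amplify the defect by a factor of order $\dim\mathcal H$. Both losses occur in the examples of Section 5.

## 4. Nearly Completely Positive Maps

**Theorem 1.** *There is an absolute constant $C\ge2$ with the following property. If a linear assignment $\Phi$ has defect at most $\varepsilon$, then there is a channel $\Psi$ from $S$ to $S+R$ such that*

$$\|\Phi\rho-\Psi\rho\|_1\le C\varepsilon\quad\text{for every state }\rho. \tag{2}$$

We will separate from $\Phi$ a part that carries all effects of order $\sqrt\varepsilon$, and show that this part is the leading term of a Stinespring dilation. The dilation is found first for one input vector at a time. The following lemma then makes it depend linearly on the vector.

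### 4.1 A splitting lemma

The lemma is a weighted form of the noncommutative little Grothendieck inequality (Pisier 1978; Haagerup 1985). Its proof adapts the truncation method of Haagerup and Musat (2007).

**Lemma.** *Let $\sigma$ be a positive trace-class operator on $\mathcal K$. Let $Y$ be a linear map from $\mathcal H$ to the trace-class operators from $\mathcal K$ to a Hilbert space $\mathcal L$. Suppose that for each unit vector $x$,*

$$Y(x)=A_x\sigma^{1/2}+B_x,\qquad \|A_x\|_2\le\alpha,\quad\|B_x\|_1\le\beta.$$

*Then there is a linear map $x\mapsto A(x)$ with*

$$\|A(x)\|_2\le\sqrt5\,\alpha\|x\|,\qquad\|Y(x)-A(x)\sigma^{1/2}\|_1\le\sqrt{10}\,\beta\|x\|.$$

*Proof.* For bounded $b:\mathcal L\to\mathcal K$, let $u(b)$ be the functional $x\mapsto\operatorname{tr}(bY(x))$, an element of the Hilbert space $\mathcal H^*$. By hypothesis,

$$\|u(b)\|\le\alpha\|\sigma^{1/2}b\|_2+\beta\|b\|. \tag{3}$$

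For a finite family $\mathbf b=(b_1,\dots,b_n)$ put $r=\sum b_ib_i^\dagger$ and $c=\sum b_i^\dagger b_i$, and define

$$P(\mathbf b)=\alpha(\operatorname{tr}\sigma r)^{1/2},\quad N(\mathbf b)=\max(\|r\|,\|c\|)^{1/2},\quad Q(\mathbf b)=\Big(\sum\|u(b_i)\|^2\Big)^{1/2}.$$

We claim that

$$Q^2\le5(P^2+\beta^2N^2). \tag{4}$$

Normalise so that $N(\mathbf b)=1$. Let $F=\sum z_ib_i$, where the $z_i$ are independent and uniform on the unit circle. Then $\mathbb E\,FF^\dagger=r$, and

$$\mathbb E(FF^\dagger)^2=r^2+\sum_{i\ne j}b_ib_j^\dagger b_jb_i^\dagger\le2r.$$

Likewise $\mathbb E(F^\dagger F)^2\le2c$.

Truncate $F$ by setting $F'=\chi(FF^\dagger)F$, where $\chi(\lambda)=\min(1,\lambda^{-1/2})$, and put $F''=F-F'$. Then $\|F'\|\le1$ and $F'F'^\dagger\le FF^\dagger$. Since $\max(y-1,0)\le y^2/4$ for $y\ge0$, we also have

$$F''F''^\dagger\le\tfrac1{16}(FF^\dagger)^2,\qquad F''^\dagger F''\le\tfrac1{16}(F^\dagger F)^2.$$

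Let $b_i'=\mathbb E\,\bar z_iF'$ and $b_i''=\mathbb E\,\bar z_iF''$, so that $b_i=b_i'+b_i''$. Bessel's inequality gives

$$\sum b_i''b_i''^\dagger\le\mathbb E\,F''F''^\dagger\le r/8,\qquad \sum b_i''^\dagger b_i''\le\mathbb E\,F''^\dagger F''\le c/8.$$

Thus $P$ and $N$ both shrink by a factor of at least $\sqrt8$ in passing from $\mathbf b$ to $\mathbf b''$. Bessel's inequality and (3) also give

$$Q(\mathbf b')\le\big(\mathbb E\|u(F')\|^2\big)^{1/2}\le P(\mathbf b)+\beta.$$

Undoing the normalisation, we have $Q(\mathbf b)\le P(\mathbf b)+\beta N(\mathbf b)+Q(\mathbf b'')$. Now iterate. The remainder tends to zero, because $Q\le P+\beta\sqrt n\,N$ by (3). Hence $Q\le(1-8^{-1/2})^{-1}(P+\beta N)$, which implies (4).

Next, let $\varphi_1,\varphi_2$ range over the states, not necessarily normal, of the algebras $B(\mathcal K)$ and $B(\mathcal L)$. Each family $\mathbf b$ defines a continuous affine function

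$$5P^2+5\beta^2\big(\varphi_1(r)+\varphi_2(c)\big)-Q^2$$

on this weak\*-compact convex set of pairs. These functions form a convex cone, since families can be rescaled and concatenated. By (4), each has a nonnegative maximum. The minimax theorem therefore supplies one pair at which all are nonnegative. In particular,

$$\|u(b)\|^2\le5\alpha^2\|\sigma^{1/2}b\|_2^2+5\beta^2\|b\|_0^2,$$

where $\|b\|_0^2=\varphi_1(bb^\dagger)+\varphi_2(b^\dagger b)\le2\|b\|^2$.

The seminorm $\|\cdot\|_0$ comes from an inner product. So $(\alpha\sigma^{1/2}b,\beta b)\mapsto u(b)$ is a map of norm at most $\sqrt5$ on a subspace of a direct sum of two Hilbert spaces. Extending it by zero on the orthogonal complement yields linear maps $u_1,u_2$ with

$$u(b)=u_1(\sigma^{1/2}b)+u_2(b),\qquad\|u_1(g)\|\le\sqrt5\,\alpha\|g\|_2,\qquad\|u_2(b)\|\le\sqrt{10}\,\beta\|b\|.$$

Define $A(x)$ by $u_1(g)(x)=\operatorname{tr}(gA(x))$ for all Hilbert–Schmidt $g$. Then $A$ is linear and satisfies the first bound. The second follows from the identity $\operatorname{tr}\big(b(Y(x)-A(x)\sigma^{1/2})\big)=u_2(b)(x)$. ∎

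### 4.2 Proof of Theorem 1

We may assume that $\dim\mathcal H\ge2$, and by Pechukas's theorem that $\varepsilon>0$. We may also assume that $\varepsilon$ is below any fixed absolute constant, since otherwise every channel satisfies (2) for large enough $C$. An operator term written $O(\varepsilon)$ has trace norm at most an absolute constant times $\varepsilon$.

Identify a vector $x\in\mathcal H$ with the operator $k\mapsto x\otimes k$ from $\mathcal K$ to $\mathcal H\otimes\mathcal K$. Thus $xsy^\dagger=|x\rangle\langle y|\otimes s$ for an operator $s$ on $\mathcal K$. For unit $x$, write $x^\perp=I-xx^\dagger$. Put

$$T(x,y)=\Phi(|x\rangle\langle y|),$$

so that $T(x,y)^\dagger=T(y,x)$. By (1), for each unit $x$ there is a state $\omega_x$ with

$$\|T(x,x)-\omega_x\|_1\le\varepsilon,\qquad\operatorname{tr}(x^\perp\omega_x)\le\varepsilon. \tag{5}$$

*Step 1: isolating the leading terms.* Fix a unit vector $e$, and define

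$$s=e^\dagger T(e,e)e,\qquad Y(x)=T(x,e)e-xs,$$

$$T_0(x,y)=xsy^\dagger+Y(x)y^\dagger+xY(y)^\dagger.$$

Note that $Y$ is linear and $e^\dagger Y(e)=0$. We show that

$$T(x,x)=T_0(x,x)+O(\varepsilon)\quad\text{for every unit }x. \tag{6}$$

Let $\Delta=T-T_0$. The definitions give

$$\Delta(x,e)e=0,\qquad e^\dagger\Delta(e,x)=0\qquad\text{for all }x. \tag{7}$$

Since $x^\perp T_0(x,x)x^\perp=0$, it follows from (5) that $x^\perp\Delta(x,x)x^\perp=O(\varepsilon)$ for unit $x$.

Take a unit vector $f\perp e$, and let $\Pi$ project onto the orthogonal complement in $\mathcal H$ of the plane spanned by $e$ and $f$. For $|z|\le1$ the vectors $\xi=e+zf$ and $\zeta=f-\bar ze$ are orthogonal. Hence

$$\Pi\Delta(\xi,\xi)\Pi,\qquad\Pi\Delta(\xi,\xi)\zeta,\qquad\zeta^\dagger\Delta(\xi,\xi)\zeta \tag{8}$$

are all $O(\varepsilon)$. Each is a polynomial in the nine monomials $z^j\bar z^k$ with $0\le j,k\le2$. These monomials are linearly independent on the disc, so each coefficient is a fixed linear combination of the polynomial's values at nine fixed points. Every coefficient is therefore $O(\varepsilon)$.

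Write $\Delta_{ab}=\Delta(a,b)$ for $a,b\in\{e,f\}$. The first expression in (8) has the four blocks $\Pi\Delta_{ab}\Pi$ as its coefficients. Next, by (7),

$$\Delta(\xi,\xi)\zeta=\Delta_{ee}f+z\Delta_{fe}f+\bar z\Delta_{ef}f+z\bar z\Delta_{ff}f-\bar z^2\Delta_{ef}e-z\bar z^2\Delta_{ff}e. \tag{9}$$

The six monomials are distinct. So the second expression controls every block $\Pi\Delta_{ab}c$, with $c\in\{e,f\}$, that does not already vanish by (7). Taking adjoints controls the blocks $c^\dagger\Delta_{ab}\Pi$.

Finally, multiply (9) on the left by $\zeta^\dagger=f^\dagger-ze^\dagger$. The term $f^\dagger$ contributes the same six monomials. By (7), the other term contributes

$$-z^2e^\dagger\Delta_{fe}f-z^2\bar z\,e^\dagger\Delta_{ff}f+z^2\bar z^2e^\dagger\Delta_{ff}e.$$

All nine monomials are distinct. Up to sign, their coefficients are exactly the nine blocks $c^\dagger\Delta_{ab}c'$, with $c,c'\in\{e,f\}$, that (7) does not force to vanish. Thus each $\Delta_{ab}$ is $O(\varepsilon)$. Every unit vector lies in such a plane, and (6) follows.

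*Step 2: a common reservoir state.* Put $\sigma_x=x^\dagger\omega_xx$ and $\sigma=\sigma_e$, so that $\sigma=s+O(\varepsilon)$. For a positive trace-class $\tau$ on $\mathcal K$, call an operator *$\tau$-small* if it has the form

$$A\tau^{1/2}+O(\varepsilon),\qquad\|A\|_2=O(\sqrt\varepsilon).$$

We show that $Y(x)$ is $\sigma$-small for every unit $x$, with uniform constants.

We use the inequality $\|X^{1/2}-X'^{1/2}\|_2^2\le\|X-X'\|_1$ for positive $X,X'$ (Powers and Størmer 1970). Together with the polar decomposition, it gives

$$W^\dagger W=\tau+O(\varepsilon)\ \Longrightarrow\ W=J\tau^{1/2}+G,\quad\|J\|\le1,\quad\|G\|_2=O(\sqrt\varepsilon). \tag{10}$$

Let $W_x=\omega_x^{1/2}x$, so that $W_x^\dagger W_x=\sigma_x$. Taking blocks in (5) and (6), we find

$$x^\perp Y(x)=(x^\perp\omega_x^{1/2})W_x+O(\varepsilon),\qquad\|x^\perp\omega_x^{1/2}\|_2\le\sqrt\varepsilon, \tag{11}$$

$$\sigma_x=s+x^\dagger Y(x)+Y(x)^\dagger x+O(\varepsilon). \tag{12}$$

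Work again in the plane spanned by $e$ and $f$, and put $\tau=\sigma_e+\sigma_f$ and $\theta=f^\dagger Y(f)$. For every orthonormal basis $x,y$ of this plane, $x^\dagger Y(x)+y^\dagger Y(y)=\theta$, because the trace of a sesquilinear form does not depend on the basis. So (12) gives

$$\sigma_x+\sigma_y=\tau+O(\varepsilon),\qquad\tau=2\sigma+\theta+\theta^\dagger+O(\varepsilon). \tag{13}$$

Apply (10) to the column with entries $W_x$ and $W_y$. Its first entry gives $W_x=J_1\tau^{1/2}+G_1$, with $\|J_1\|\le1$ and $\|G_1\|_2=O(\sqrt\varepsilon)$. Substitute this in (11) and use $\|XG_1\|_1\le\|X\|_2\|G_1\|_2$. We obtain that $x^\perp Y(x)$ is $\tau$-small for every unit $x$ in the plane.

In particular, $y^\dagger Y(x)$ is $\tau$-small whenever $x,y$ is an orthonormal basis of the plane. For $x=(e+f)/\sqrt2$ and $y=(e-f)/\sqrt2$ we have

$$2y^\dagger Y(x)=e^\dagger Y(f)-f^\dagger Y(e)-\theta,$$

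so $\theta$ is $\tau$-small as well. Hence so are $Y(e)=e^\perp Y(e)$ and $Y(f)=f^\perp Y(f)+f\theta$. By linearity, $Y(x)$ is $\tau$-small for every unit $x$ in the plane.

It remains to replace $\tau$, which depends on the plane, by $\sigma$, which does not. Write $\theta=A\tau^{1/2}+O(\varepsilon)$ with $\|A\|_2=O(\sqrt\varepsilon)$. Completing the square in (13) gives

$$(\tau^{1/2}-A)(\tau^{1/2}-A)^\dagger=2\sigma+O(\varepsilon).$$

Applying (10) to $\tau^{1/2}-A^\dagger$, we get

$$\tau^{1/2}=\sqrt2\,J\sigma^{1/2}+G',\qquad\|J\|\le1,\quad\|G'\|_2=O(\sqrt\varepsilon).$$

Every $\tau$-small operator is therefore $\sigma$-small, as required.

*Step 3: the channel.* By Step 2 and the Lemma, there is a linear map $x\mapsto A(x)$ such that, for unit $x$,

$$\|A(x)\|_2=O(\sqrt\varepsilon),\qquad Y(x)=A(x)\sigma^{1/2}+O(\varepsilon).$$

Put $V(x)=x\sigma^{1/2}+A(x)$. Expanding the product and using (6),

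$$V(x)V(x)^\dagger=T_0(x,x)+O(\varepsilon)=T(x,x)+O(\varepsilon). \tag{14}$$

Regard $V$ as a linear operator from $\mathcal H$ into the Hilbert space of Hilbert–Schmidt operators from $\mathcal K$ to $\mathcal H\otimes\mathcal K$. This space is $(\mathcal H\otimes\mathcal K)\otimes\overline{\mathcal K}$. Taking traces in (14) and using (5) shows that $\|V(x)\|_2^2=1+O(\varepsilon)$ for every unit $x$. That is, $\|V^\dagger V-I\|=O(\varepsilon)$.

For small $\varepsilon$, then, $\widetilde V=V(V^\dagger V)^{-1/2}$ is an isometry with $\|\widetilde V-V\|=O(\varepsilon)$. The map

$$\Psi\rho=\operatorname{tr}_{\overline{\mathcal K}}\big(\widetilde V\rho\widetilde V^\dagger\big)$$

is a channel, and it takes $|x\rangle\langle x|$ to $\widetilde V(x)\widetilde V(x)^\dagger$. So (14) gives (2) for pure states. The spectral decomposition extends it to all states. ∎

## 5. Complete Positivity, Linearity, and Consistency Compared

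### 5.1 Complete positivity

We can now say how far a partially defined map may lie from a globally defined one.

**Corollary 1.** *Let $\Phi$ be linear and consistent, with a $\delta$-dense compatibility domain $D$. There is a channel $\Psi$ such that, for every joint unitary $U$ and every $\rho\in D$,*

$$\big\|\Lambda_U\rho-\operatorname{tr}_R\big(U(\Psi\rho)U^\dagger\big)\big\|_1\le\|\Phi\rho-\Psi\rho\|_1\le2C\delta.$$

*If $\delta\le1/2$, this holds for all states $\rho$.*

*Proof.* The first inequality is the contractivity of channels. If $\delta>1/2$, the second is trivial on $D$, so suppose $\delta\le1/2$. Let $m=\sup_\rho\|\Phi\rho\|_1$. Splitting into positive and negative parts shows that $\|\Phi X\|_1\le m\|X\|_1$ for Hermitian $X$.

Given $\rho$, choose $\rho'\in D$ within $\delta$ of it. Then $\Phi\rho'$ is a state within $m\delta$ of $\Phi\rho$. Hence $m\le1+m\delta$, and so $m\le2$. Taking $\omega=\Phi\rho'$ in (1) shows that the defect is at most $2\delta$. Now apply Theorem 1. ∎

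The same $\Psi$ serves for all interactions and all times.

*The order $\delta$ is optimal.* Let $\dim\mathcal H=d\ge2$ be finite, let $\mu=I/d$, and let $R$ consist of a copy of $S$ and a qubit. For $0<t<1$, define a linear, consistent assignment by

$$\Phi\big((1-t)\rho+t\mu\big)=(1-t)\,\rho\otimes\mu\otimes|0\rangle\langle0|+t\,\mu\otimes\rho^{\mathsf T}\otimes|1\rangle\langle1|.$$

Its domain is $\delta$-dense with $\delta=2t$. Let $U$ exchange $S$ with its copy when the qubit is in the state $|1\rangle$. Then

$$\Lambda_U\big((1-t)\rho+t\mu\big)=(1-t)\rho+t\rho^{\mathsf T}.$$

For two distinct basis states $\rho$, the inputs are at distance $2(1-t)$ and the outputs are at distance $2$. Channels do not increase distances, so every channel errs by at least $t=\delta/2$ on one of these inputs. This is the mechanism of the 'repolariser' of Dominy and Lidar (2016).

The transpose was included to make a second point. The linear extension of this dynamics is

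$$\Lambda_UX=X+\tfrac{t}{1-t}\big(X^{\mathsf T}-\mu\operatorname{tr}X\big).$$

Applied to half of the maximally entangled state $d^{-1/2}\sum_i|ii\rangle$, it assigns to the antisymmetric subspace the 'probability'

$$-\frac{t}{1-t}\cdot\frac{d^2-1}{2d}.$$

For fixed $\delta$ this is unbounded as $d$ grows. So there is no dimension-free version of Corollary 1 in the diamond norm. Yet by the corollary, every prediction for the allowed initial states of $S+R$ is within $2C\delta$ of that of a channel. This gives quantitative support to Cuffaro and Myrvold's warning against attaching significance to the pathologies of an extension.

Theorem 1 also supplies an argument for complete positivity in which no witness appears: a nearly positive map is nearly CP if a physical operation nearly undoes it.

**Corollary 2.** *Let $\Lambda$ be a bounded, Hermiticity-preserving linear map between the trace-class operators of two systems, and let $\mathcal R$ be a channel in the reverse direction. Suppose that for every state $\rho$ there is a state $\omega$ with $\|\Lambda\rho-\omega\|_1\le\varepsilon$ and $\|\mathcal R\omega-\rho\|_1\le\varepsilon$. Then some channel is within $C\varepsilon$ of $\Lambda$ on all states.*

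*Proof.* Write $\mathcal RX=\operatorname{tr}_R(WXW^\dagger)$, with $W$ an isometry. The assignment $\Phi\rho=W(\Lambda\rho)W^\dagger$ has defect at most $\varepsilon$. Compose the channel of Theorem 1 with the channel

$$X\mapsto W^\dagger XW+\operatorname{tr}\big((I-WW^\dagger)X\big)\,\omega_0,$$

where $\omega_0$ is any fixed state. The latter takes $\Phi\rho$ back to $\Lambda\rho$. ∎

This carries the result over to the smaller domains that appear in the exact characterisation of Lu (2016), among them the domains of classically correlated preparations.

**Corollary 3.** *Let $\mathcal H=\bigoplus_j\mathcal A_j\otimes\mathcal B_j$ be finite-dimensional, and fix states $\tau_j$ on $\mathcal B_j$. Let $M$ be the set of all states $\bigoplus_jp_j\rho_j\otimes\tau_j$. If an assignment $\Phi$ defined on $M$ is affine and satisfies (1) there, then some channel is within $C\varepsilon$ of $\Phi$ on $M$.*

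*Proof.* Apply Corollary 2 to each map $\rho_j\mapsto\Phi(\rho_j\otimes\tau_j)$. For $\mathcal R$ take the channel that discards $R$, tests for the $j$th summand, and then discards $\mathcal B_j$, preparing a fixed state if the test fails. This gives channels $\Psi_j$. The required channel measures $j$, discards $\mathcal B_j$, and applies $\Psi_j$. ∎

### 5.2 Linearity

Say that $\Phi$ has *nonlinearity at most $a$* if

$$\big\|\Phi\big(p\rho+(1-p)\rho'\big)-p\,\Phi\rho-(1-p)\Phi\rho'\big\|_1\le a$$

for all states $\rho,\rho'$ and all $p\in[0,1]$. Let $h(\rho)$ denote the von Neumann entropy in bits.

**Theorem 2.** *If $\Phi$ has nonlinearity at most $a$ and defect at most $\varepsilon<1$, there is a state $\sigma$ of $R$ such that, for every $\rho$ of finite entropy,*

$$\|\Phi\rho-\rho\otimes\sigma\|_1\le a\,\big(h(\rho)+9\big)+27\sqrt\varepsilon. \tag{15}$$

*The coefficient of $a\,h(\rho)$ cannot be lowered, even when $\varepsilon=0$.*

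*Proof.* We begin with a robust form of the four-state argument of Cuffaro and Myrvold. Here $x,y,z$ denote pure density operators. If $\omega$ satisfies (1) for $x$, it gives the projection $x\otimes I$ probability at least $1-\varepsilon$. By the gentle measurement lemma, conditioning on this projection moves $\omega$ by at most $2\sqrt\varepsilon$. So there is a state $\sigma_x$ with

$$\|\Phi x-x\otimes\sigma_x\|_1\le\eta:=3\sqrt\varepsilon.$$

Let $x_\pm$ and $z_\pm$ be mutually unbiased bases of a two-dimensional subspace. The two pairs have the same average, so

$$\Big\|\sum_\pm x_\pm\otimes\sigma_{x_\pm}-\sum_\pm z_\pm\otimes\sigma_{z_\pm}\Big\|_1\le4a+4\eta.$$

Compressing by $x_+$ shows that $\sigma_{x_+}$ is within $4a+4\eta$ of $\frac12(\sigma_{z_+}+\sigma_{z_-})$. Any two pure states $x,y$ lie in a two-dimensional subspace that has a basis unbiased to both. Hence $\|\sigma_x-\sigma_y\|_1\le8a+8\eta$. Fixing one of these states as $\sigma$, we have

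$$\|\Phi x-x\otimes\sigma\|_1\le8a+9\eta\quad\text{for every pure }x. \tag{16}$$

For mixed states we use the binary mixing argument familiar from the stability theory of affine functions (see Laczkovich 1999). Let $\rho=\sum\lambda_ix_i$ be a finite spectral decomposition. Shannon's coding theorem gives a binary tree with leaves $x_i$ at depths $\ell_i$ such that $\sum\lambda_i\ell_i\le h(\rho)+1$. Mixing at a node incurs an error of at most $a$ times the node's weight. Therefore

$$\Big\|\Phi\rho-\sum\lambda_i\Phi x_i\Big\|_1\le a\sum\lambda_i\ell_i\le a\big(h(\rho)+1\big).$$

With (16), this proves (15). If $\rho$ has infinite rank, treat the tail of its spectrum as a single leaf. This does not increase the entropy, and it adds an error of at most three times the tail's weight, which tends to zero.

For optimality we use a regularised form of the map $\lambda\mapsto\lambda\log\lambda$ of Kalton and Peck (1979). Let $\dim\mathcal H=d$ be finite and $a>0$. Put $t=a/2$ and $\kappa=(2^{1/t}-1)^{-1}$, and define

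$$g(\lambda)=t\lambda\log_2\frac{1+\kappa}{\lambda+\kappa}=\frac{t}{\ln2}\int_\kappa^\infty\Big(\frac{\lambda}{\lambda+v}-\frac{\lambda}{1+v}\Big)dv.$$

On $[0,1]$ we have $0\le g(\lambda)\le\lambda$. So the assignment

$$\Phi\rho=\big(\rho-g(\rho)\big)\otimes|0\rangle\langle0|+g(\rho)\otimes|1\rangle\langle1| \tag{17}$$

is positive and consistent.

The integrand is operator concave in $\lambda$. Hence, for $\bar\rho=p\rho+(1-p)\rho'$, the operator $g(\bar\rho)-pg(\rho)-(1-p)g(\rho')$ is positive. Its trace can only increase if the lower limit $\kappa$ is replaced by $0$, and that replacement turns $g$ into $-t\lambda\log_2\lambda$. The trace is thus at most

$$t\big(h(\bar\rho)-ph(\rho)-(1-p)h(\rho')\big)\le t.$$

So (17) has nonlinearity at most $2t=a$.

On pure states, (17) agrees with $\rho\otimes|0\rangle\langle0|$. If $\rho$ is maximally mixed on a subspace of dimension $r$, the two differ by $2q_r$, where

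$$q_r=\operatorname{tr}g(\rho)\ge-t\log_2\big(r^{-1}+2^{-1/t}\big)\ge\min(t\log_2r,\,1)-t. \tag{18}$$

For $r\le2^{2/a}$ this says that $2q_r\ge a(h(\rho)-1)$.

Suppose (15) held at $\varepsilon=0$ with right-hand side $a(\gamma h(\rho)+c)$, for constants $\gamma$ and $c$. Pure states would force $\sigma$ to lie within $ca$ of $|0\rangle\langle0|$. We would then have $\log_2r-1\le\gamma\log_2r+2c$ for all $r\le\min(d,2^{2/a})$. Letting $a\to0$ and $d\to\infty$ gives $\gamma\ge1$. ∎

The effect is visible in the dynamics. Embed the reservoir qubit of (17) in a copy of $S$, and let $U$ exchange $S$ with that copy. Then $\Lambda_U$ sends every pure state to $|0\rangle\langle0|$, but sends the maximally mixed state a distance $2q_d$ away from it. Every linear map therefore errs by at least $q_d$ on some state.

For a system of $n$ qubits, (18) shows that a nonlinearity of only $2/n$ suffices for a dynamics at distance at least $1-1/n$ from every linear map, CP or not. Theorem 1 thus has no analogue for linearity.

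### 5.3 Consistency

The channel $\Psi$ of Theorem 1 is in general an inconsistent assignment, of the kind Alicki recommended. If $\Phi$ is consistent, (2) bounds the inconsistency of $\Psi$ by $C\varepsilon$.

Conversely, suppose that a channel $\Psi$ satisfies $\|\operatorname{tr}_R\Psi\rho-\rho\|_1\le\varepsilon$ for all $\rho$. For any fixed state $\sigma$,

$$\Phi\rho=\Psi\rho+(\rho-\operatorname{tr}_R\Psi\rho)\otimes\sigma$$

is linear and consistent, lies within $\varepsilon$ of $\Psi$, and has defect at most $\varepsilon$. Up to an absolute factor, then, Pechukas's remedy and Alicki's inconsistent maps can be substituted for one another.

The inconsistency of $\Psi$ is essential to the linear rate. A consistent channel is a product, and Theorem 2 with $a=0$ places $\Phi$ only within $27\sqrt\varepsilon$ of a product. To see that this square root is unavoidable, let $Z\ne\pm I$ be a Hermitian unitary on $\mathcal H$. For $0<\gamma<1$, consider the weak measurement

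$$\Gamma\rho=\sum_\pm M_\pm\rho M_\pm\otimes|\pm\rangle\langle\pm|,\qquad M_\pm=\Big(\frac{I\pm\gamma Z}{2}\Big)^{1/2}.$$

Its marginal $\mathcal N=\operatorname{tr}_R\Gamma$ multiplies the off-diagonal blocks of $\rho$, relative to $Z$, by $\sqrt{1-\gamma^2}$. So $\mathcal N$ is invertible and $\|\mathcal N\rho-\rho\|_1\le\gamma^2$.

The assignment $\Phi=\Gamma\mathcal N^{-1}$ is therefore linear and consistent, and its domain is $\delta$-dense with $\delta=\gamma^2$. Two eigenstates of $Z$ with opposite eigenvalues lie in the domain, and are assigned reservoir states at distance $2\gamma$. Every product assignment thus errs by at least $\gamma=\sqrt\delta$ on one of them, while the inconsistent channel $\Gamma$ errs by at most $\delta$ throughout the domain.

## 6. Conclusion

A linear, consistent assignment whose domain misses no state by more than $\delta$ can carry correlations of order $\sqrt\delta$. Nevertheless, its predictions can be reproduced to order $\delta$ by an ordinary, slightly imperfect preparation device, however large the system and reservoir may be. Pechukas's theorem is the case $\delta=0$. We have not tried to optimise the constant $C$, and the bound says nothing about domains that are far from dense, apart from the families covered by Corollary 3.

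Something can therefore be said about the three conditions in advance of any particular preparation. Small failures of positivity and small failures of consistency come to the same thing, up to a universal factor. Small failures of linearity do not: in a large system they can produce dynamics that no linear map approximates.
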